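\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Lr}{\mathfrak{L}_{\mathrm{ring}}}
\newcommand{\Lv}{\mathfrak{L}_{\mathrm{val}}}
\newcommand{\ls}[1]{#1(\!(t)\!)}
\newcommand{\ps}[1]{#1[\![t]\!]}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ec}{\preccurlyeq_\exists}
\newcommand{\res}{\mathrm{res}}

\title{Universal-existential theories via the coefficient field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two main theorems of Anscombe and Fehm on the universal-existential theories of $k(t)$ and $\ls{k}$. For Laurent series, we add the coefficient field to the language and compare a saturated model with one of its residue fields. Under the same hypothesis as theirs, this also translates existential formulas over $\ls{k}$ with arguments in $k$ into existential formulas over $k$, effectively and uniformly in $k$.
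\end{abstract}

\maketitle

\section{Introduction}

\noindent
For a field $k$ of characteristic zero, Ax and Kochen \cite{AK} reduced the theory of $(\ls{k},v_t,t)$ to that of $k$. In positive characteristic such reductions are known for the existential theory \cite{DS,AF16,ADF}. When $t$ is named they are conditional, and in \cite{ADF} the condition is the following consequence of local uniformization:
\begin{itemize}
\item[(R4)] If $F$ is a large field, and an extension $K$ of $F$ carries a valuation that is trivial on $F$ and has residue field $F$, then $F$ is existentially closed in $K$.
\end{itemize}
This holds for perfect $F$, in particular in characteristic zero \cite[Theorem 17]{Kuh}. See \cite{KK} for recent work on the general case.

Anscombe and Fehm \cite{AF} went on to treat universal-existential theories. The purpose of this note is to give a simpler proof of their two main theorems, \cite[Theorems 1.3 and 1.4]{AF}. To state them, suppose that theories $S(k)$ and $S'(k)$ are attached to each field $k$ in some class. We call $S'$ \emph{monotone in} $S$ if $S(k)\subseteq S(l)$ implies $S'(k)\subseteq S'(l)$ for all $k,l$ in the class. We say that $S'$ is \emph{controlled by} $S$ if in addition $S'(k)$ is decidable whenever $S(k)$ is. The fragments below are recalled in Section \ref{sec:fragments}.

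\begin{theorem}[Anscombe--Fehm]\label{thm:ff}
\leavevmode
\begin{enumerate}[$(a)$]
\item $\Th_\exists(k(t),t)$ is monotone in $\Th_\exists(k)$.
\item $\Th_{\forall_1\exists}(k(t))$ is monotone in $\Th_{\forall_1\exists}(k)$.
\item Decidability of both $\Th_\exists(k(t),t)$ and $\Th_{\forall_1\exists}(k)$ implies that of $\Th_{\forall_1\exists}(k(t))$.
\item If an existential formula without parameters defines $k$ in $k(t)$, then decidability of $\Th_{\forall_1\exists}(k(t))$ implies that of $\Th_\exists(k(t),t)$.
\item For perfect fields of positive characteristic, $\Th_{\forall\exists}(k(t),t)$ is controlled by $\Th_{\forall_1\exists}(k(t),t)$, and $\Th_{\forall\exists}(k(t))$ by $\Th_{\forall_2\exists}(k(t))$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Anscombe--Fehm]\label{thm:Laurent}
\leavevmode
\begin{enumerate}[$(a)$]
\item In characteristic zero, $\Th_{\forall\exists}(\ls{k},v_t,t)$ is controlled by $\Th_{\forall\exists}(k)$.
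\item Under {\rm(R4)}, $\Th_{\forall\exists}(\ls{k},v_t,t)$ is monotone in $\Th_{\forall\exists}(k)$, and decidability of $\Th_{\forall\exists}(k)$ implies that of $\Th_{\forall^{\mathbf k}\exists}(\ls{k},v_t,t)$.
\item Under {\rm(R4)}, or in characteristic zero, $\Th_{\forall_1\exists}(\ls{k},v_t)$ is controlled by $\Th_{\forall_1\exists}(k)$.
\item $\Th_\exists(\ls{k},v_t,t)$ is controlled by $\Th_{\forall_1\exists}(\ls{k},v_t)$.
\item For finite fields of any given cardinality, $\Th_{\forall_1\exists}(\ls{k},v_t)$ is controlled by $\Th_\exists(\ls{k},v_t,t)$.
\item For perfect fields of positive characteristic, $\Th_{\forall\exists}(\ls{k},v_t,t)$ is controlled by $\Th_{\forall_1\exists}(\ls{k},v_t,t)$, and $\Th_{\forall\exists}(\ls{k},v_t)$ by $\Th_{\forall_2\exists}(\ls{k},v_t)$.
\end{enumerate}
\end{theorem}

This differs from the printed statement in two respects. In $(c)$ and $(f)$ we have corrected a misprint of $k$ for $l$. In $(e)$, monotonicity is asserted in \cite{AF} for arbitrary finite $k$ and $l$, but it is false without $|k|=|l|$; see Remark \ref{rem:finite}.

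The substance lies in Theorem \ref{thm:Laurent}$(a)$--$(c)$. The only earlier proof we know is that of \cite{AF}, which passes through the henselization $k(t)^h$. It uses embedding criteria for $\forall_n\exists$-theories, the Keisler--Shelah theorem, the existential closedness of $k(t)^h$ in $\ls{k}$, and the formalism of \cite{AF23}. It also applies the theorem \cite[Corollary 4.14]{ADF} on excellent valuation rings six times. We need none of these. We observe that a saturated henselian field with uniformizer $t$ and coefficient field $k$ has $\ls{k}$ as a residue field, and that $\forall\exists$-sentences descend to this residue field. This gives the monotonicity in $(a)$ and $(b)$ directly. It also gives the following elimination result, from which $(c)$ and the rest of $(b)$ follow by writing down a formula.

\begin{theorem}\label{thm:elim}
Assume {\rm(R4)}, or consider only fields of characteristic zero. From an existential $\Lv(t)$-formula $\psi(x_1,\dots,x_n)$ with free variables in the field sort one can compute an existential $\Lr$-formula $\psi^\flat(x_1,\dots,x_n)$ such that, for every field $k$ and every $\underline a\in k^n$,
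\[
 (\ls{k},v_t,t)\models\psi(\underline a)\quad\Longleftrightarrow\quad k\models\psi^\flat(\underline a).
\]
\end{theorem}

The closest earlier work is \cite{ADF}. Lemma \ref{lem:lift} is its Proposition 4.5, and the proof of its Proposition 4.11 combines that lemma with a coarsening of a saturated valuation in order to study existential sentences. Further developments for existential theories are in \cite{AF26,Dit}, and the case $n=0$ of Theorem \ref{thm:elim} is in \cite{ADF,AF23}. What we add is the direct use of this method for $\forall\exists$-sentences and for formulas with arguments in a named coefficient field. The substitutions and the coding that give the remaining parts are those of \cite{AF}. We do not treat the results of \cite{AF} on other henselian fields or on curves of higher genus.

Whatever we take from these papers is proved below. Apart from basic algebra and model theory, we quote (R4) in characteristic zero, two standard properties of large fields, and the Ax--Kochen/Ershov theorem. The last is needed only for the decidability in Theorem \ref{thm:Laurent}$(a)$.

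Section \ref{sec:fragments} fixes conventions, and Sections \ref{sec:lift} and \ref{sec:coding} contain the general tools. Function fields are treated in Section \ref{sec:ff} and Laurent series fields in Section \ref{sec:Laurent}.

\section{Fragments}\label{sec:fragments}

\noindent
Existential formulas are built from quantifier-free ones using $\wedge,\vee,\exists$, and $\forall\exists$-formulas are built from existential ones using $\wedge,\vee,\forall$. A $\forall_n\exists$-sentence is a positive boolean combination of sentences $\forall x_1,\dots,x_m\,\psi$ with $m\leq n$ and $\psi$ existential. All these fragments contain the quantifier-free sentences, so an inclusion between the corresponding theories of two fields forces the characteristics to agree. We write $M\ec N$ if $M$ is existentially closed in $N$; in that case $\forall\exists$-sentences with parameters in $M$ pass from $N$ to $M$.

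A \emph{translation} of $S'$ into $S$ is a computable map $\tau$ with $S'(k)=\tau^{-1}(S(k))$ for all $k$ under consideration. It shows that $S'$ is controlled by $S$, and it is a many-one reduction. Prenex forms are computable and translations extend over $\wedge$ and $\vee$, so we only ever need to consider sentences $\forall\underline x\,\psi$ with $\psi$ existential.

We obtain algorithms from the following standard fact, cf.\ \cite[Lemma 3.1.1]{TZ}.

\begin{lemma}\label{lem:search}
In a finite language, let $T$ be a computably enumerable theory, and let $\Delta\ni\top,\bot$ be a computably enumerable set of sentences closed under $\wedge$ and $\vee$. Suppose that a sentence $\varphi$ passes from $M$ to $N$ whenever $M,N\models T$ and $\Th(M)\cap\Delta\subseteq\Th(N)$. Then one can compute $\delta\in\Delta$ with $T\models\varphi\leftrightarrow\delta$.
\end{lemma}

\begin{proof}
If $M\models T\cup\{\varphi\}$, then $T\cup(\Th(M)\cap\Delta)\models\varphi$. Hence $T\models\delta_M\rightarrow\varphi$ for some $\delta_M\in\Delta$ true in $M$. By compactness, $\varphi$ is equivalent modulo $T$ to a finite disjunction of the $\delta_M$. A suitable $\delta$ is found by enumerating proofs.
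\end{proof}

The language of rings is $\Lr$. The language $\Lv$ has sorts for the field, the residue field, and the value group with $\infty$. They are connected by the surjections $v$ and $\res$, where $\res$ is zero outside the valuation ring $\cO_v$. In a $\forall^{\mathbf k}\exists$-sentence all universal quantifiers range over the residue field. Substituting $\res(x)$ or $v(x)$ for a variable of another sort, we may assume that all variables belong to the field sort. This does not change the number of quantifiers.

Once $t$ is named, the valuation can be removed by a well-known formula, cf.\ \cite[Lemma 4.9]{ADF}.

\begin{lemma}\label{lem:ring}
From an existential $\Lv(t)$-formula in field variables one can compute an existential $\Lr(t)$-formula that is equivalent to it in every $(\ls{k},v_t,t)$.
\end{lemma}

\begin{proof}
Distinguish cases according to which arguments of $\res$ lie in $\cO=\ps{k}$ and which arguments of $v$ vanish. Each atomic formula then becomes a boolean combination of conditions $f=0$ and $v(f)\leq v(g)$, with polynomials $f,g$. The condition $v(f)\le v(g)$ says that $g\in f\cO$, and its negation says that $g\neq0$ and $f\in tg\cO$. Finally, $\exists y\,(y^2+y=tx^2)$ defines $\cO$. Indeed, it holds on $\cO$ by Hensel's lemma, while for $x\notin\cO$ the value of $tx^2$ is negative and odd, which that of $y^2+y$ never is.
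\end{proof}

\section{Lifting the residue field}\label{sec:lift}

\noindent
For a valued field $(K,w)$ we identify a subfield of $\cO_w$ with its image in the residue field $Kw$. A \emph{coefficient field} is a subfield of $\cO_w$ that maps onto $Kw$.

Recall that in characteristic $p>0$ an extension $F/E$ is separable if and only if $E$ and $F^p$ are linearly disjoint over $E^p$. In particular, elementary extensions are separable. A finitely generated separable extension has a separating transcendence basis \cite[\S2.6]{FJ}. A field $F$ is \emph{large} if $F\ec\ls{F}$. Large fields form an elementary class, which contains all henselian nontrivially valued fields; see \cite{Pop} and the references in \cite[\S2]{ADF}.

\begin{lemma}\label{lem:lift}
Let $(K,w)$ be henselian, and let $E\subseteq\cO_w$ be a subfield with $Kw/E$ separable. Then some elementary extension of $(K,w)$ has a coefficient field containing $E$.
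\end{lemma}

\begin{proof}
A finitely generated subextension of $Kw/E$ has the form $E(\underline x,y)$, with $\underline x$ algebraically independent over $E$ and $y$ separable algebraic over $E(\underline x)$. Any lift of $\underline x$ gives a lift of $E(\underline x)$ to a subfield of $\cO_w$ containing $E$, and Hensel's lemma extends it to $y$. By compactness, all of $Kw$ lifts to a subfield $E_1\supseteq E$ of the valuation ring of an elementary extension $(K_1,w_1)$.

The extension $K_1w_1/Kw$ is elementary, hence separable, so we can repeat this with $(K_1,w_1)$ and $E_1$. We get an elementary chain $(K_i,w_i)$ and increasing subfields $E_i\subseteq\cO_{w_i}$ such that $E_{i+1}$ maps onto $K_iw_i$. Then $\bigcup_iE_i$ is a coefficient field of $\bigcup_i(K_i,w_i)$.
\end{proof}

\begin{proposition}\label{prop:updown}
Let $(K,w)$ and $E$ be as in Lemma \ref{lem:lift}.
\begin{enumerate}[$(a)$]
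\item Existential $\Lr(E)$-sentences pass from $Kw$ to $K$.
\item If $Kw$ is large, and {\rm(R4)} holds or $\operatorname{char}Kw=0$, then $\forall\exists$-$\Lr(E)$-sentences pass from $K$ to $Kw$.
\end{enumerate}
\end{proposition}

\begin{proof}
Passing to an elementary extension, we may assume that there is a coefficient field $F\supseteq E$. It is isomorphic to $Kw$ over $E$. Now $(a)$ holds because $F\subseteq K$, and $(b)$ holds because $F\ec K$ by (R4).
\end{proof}

This is the only application of (R4) in the paper.

\section{Coding by Frobenius}\label{sec:coding}

\noindent
We need the following special case of \cite[Propositions 4.2 and 4.5]{AF}.

\begin{lemma}\label{lem:coding}
Fix a prime $p$. From a sentence $\varphi=\forall x_0,\dots,x_{r-1}\,\psi$ with $\psi$ existential, one can compute an existential formula $\theta(z,s)$ with the following property. In every field $K$ of characteristic $p$ with $[K:K^p]=p$, possibly with further structure, and for every $t\in K\setminus K^p$,
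\[
 \varphi\quad\Longleftrightarrow\quad\forall z\,\theta(z,t)\quad\Longleftrightarrow\quad\forall s,z\,\big(\exists y\,(y^p=s)\vee\theta(z,s)\big).
\]
\end{lemma}

\begin{proof}
Choose a power $q\geq r$ of $p$, and let $\theta$ be
\[
 \exists x_0,\dots,x_{q-1}\Big(z=\sum_{i<q}x_i^qs^i\ \wedge\ \psi(x_0,\dots,x_{r-1})\Big).
\]
If $s\notin K^p$, then $s$ has degree $q=[K:K^q]$ over $K^q$. So $(x_i)_{i<q}\mapsto\sum_i x_i^qs^i$ is a bijection onto $K$, and $\varphi$ is equivalent to $\forall z\,\theta(z,s)$.
\end{proof}

\section{Function fields}\label{sec:ff}

\noindent
For $u\in k(t)\setminus k$, the substitution $t\mapsto u$ embeds $k(t)$ into itself. Hence, for an existential $\Lr$-formula $\psi(x)$, we have in $k(t)$ that
\begin{equation}\label{eq:ff}
 \psi(t)\quad\Longleftrightarrow\quad\psi(u)\text{ for all }u\in k(t)\setminus k.
\end{equation}
If $k$ is infinite, then $k\ec k(t)$, as one sees by specializing $t$ away from finitely many zeros and poles. So in this case
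\begin{equation}\label{eq:inf}
 k(t)\models\forall x\,\psi\quad\Longleftrightarrow\quad k(t)\models\psi(t)\ \text{ and }\ k\models\forall x\,\psi.
\end{equation}
For a prime power $q$ and an existential formula $\chi(x)$, let $[\chi]_q$ be the existential sentence
\[
 \exists x_1,\dots,x_q\Big(\bigwedge_{i<j}x_i\neq x_j\wedge\bigwedge_i\big(x_i^q=x_i\wedge\chi(x_i)\big)\Big).
\]
In an extension of $\mathbb F_q$ it says that $\chi$ holds on all of $\mathbb F_q$.

\begin{proof}[Proof of Theorem \ref{thm:ff}]
$(a)$ Suppose that an existential $\Lr(t)$-sentence has witnesses in $k(t)$, with numerators and denominators of degree at most $d$. By clearing denominators and comparing coefficients, the existence of such witnesses is expressed by an existential sentence about $k$. This sentence holds in $l$ and provides witnesses in $l(t)$.

$(b)$ Suppose that $\Th_{\forall_1\exists}(k)\subseteq\Th_{\forall_1\exists}(l)$. If $|k|=q$ is finite, then $l$ has at least $q$ elements and satisfies $\forall x\,(x^q=x)$, so $l\cong k$. If $k$ is infinite, then so is $l$, and we apply \eqref{eq:inf} and $(a)$.

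$(c)$ For infinite $k$ use \eqref{eq:inf}. If $|k|=q$, then $\forall x\,\psi$ is equivalent in $k(t)$ to $\psi(t)\wedge[\psi]_q$, by \eqref{eq:ff}.

$(d)$ If the existential formula $\gamma$ defines $k$, then $\psi(t)$ is equivalent to $\forall x\,(\gamma(x)\vee\psi(x))$, by \eqref{eq:ff}.

$(e)$ Here $K=k(t)$ satisfies $[K:K^p]=p$ and $t\notin K^p$, so Lemma \ref{lem:coding} gives both translations.
\end{proof}

\section{Laurent series fields}\label{sec:Laurent}

\noindent
We first check the separability needed for Proposition \ref{prop:updown}.

\begin{lemma}\label{lem:sep}
The extension $\ls{k}/k(t)$ is separable. If $k/l$ is separable, then so is $\ls{k}/\ls{l}$.
\end{lemma}

\begin{proof}
We may assume that the characteristic is $p>0$. Let $B$ be a basis of $k$ over $k^p$. The elements $ct^j$ with $c\in B$ and $0\le j<p$ span $k(t)$ over $k(t)^p$. Comparing coefficients shows that they are linearly independent over $\ls{k}^p=k^p(\!(t^p)\!)$. This proves the first claim.

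For the second, let $\sum_ie_if_i=0$ with $e_i\in\ls{l}$, $f_i\in k^p(\!(t^p)\!)$ and $f_1\neq0$. Choose an $l^p$-linear map $k^p\rightarrow l^p$ that does not annihilate all coefficients of $f_1$. By linear disjointness it extends to an $l$-linear map $\lambda\colon k\rightarrow l$. Applied coefficientwise, $\lambda$ is $\ls{l}$-linear. Thus $\sum_ie_i\lambda(f_i)=0$ is a nontrivial relation among the $e_i$ over $\ls{l}^p$.
\end{proof}

Let $T$ be the theory of the structures $(K,v,t,k)$ in which $v$ is henselian, $t$ has least positive value, and $k$ is a coefficient field, named by a predicate. It is computably enumerable, and each $(\ls{k},v_t,t,k)$ is a model.

\emph{Until the end of the proof of Theorem \ref{thm:elim} we either assume {\rm(R4)}, or consider only fields of characteristic zero and add the corresponding axioms to $T$.}

\begin{proposition}\label{prop:compare}
Let $(K,v,t,k)\models T$ be $\aleph_1$-saturated.
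\begin{enumerate}[$(a)$]
\item Existential $\Lr(k(t))$-sentences pass from $\ls{k}$ to $K$.
\item $\forall\exists$-$\Lr(k(t))$-sentences pass from $K$ to $\ls{k}$.
\item If $(K,v,t,k)$ is an elementary extension of $(\ls{l},v_t,t,l)$, then $\ls{l}\ec\ls{k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cO_v=k\oplus t\cO_v$, we have $\cO_v/t^n\cO_v=k[t]/(t^n)$ for all $n$. Expansion in powers of $t$ is therefore a homomorphism $\cO_v\rightarrow\ps{k}$, and it is surjective by saturation. It extends to a surjection
\[
 \cO_v[t^{-1}]\longrightarrow\ls{k}
\]
that is the identity on $k(t)$. So $\cO_v[t^{-1}]$ is the valuation ring of a coarsening $w$ of $v$ whose residue field is the large field $\ls{k}$. Like every coarsening of a henselian valuation, $w$ is henselian \cite[\S4.1]{EP}. By Lemma \ref{lem:sep} we may apply Proposition \ref{prop:updown} with $E=k(t)$, which gives $(a)$ and $(b)$.

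In $(c)$, the field $E=\ls{l}$ lies in $\cO_w$, and the residue map restricts to the natural inclusion $\ls{l}\subseteq\ls{k}$. This extension is separable by Lemma \ref{lem:sep}, since $k/l$ is elementary. By Proposition \ref{prop:updown}$(a)$, an existential $\Lr(E)$-sentence true in $\ls{k}$ holds in $K$, and hence in its elementary substructure $E$.
\end{proof}

\begin{proposition}\label{prop:mono}
$\Th_{\forall\exists}(\ls{k},v_t,t)$ is monotone in $\Th_{\forall\exists}(k)$.
\end{proposition}

\begin{proof}
Suppose that $\Th_{\forall\exists}(k)\subseteq\Th_{\forall\exists}(l)$. Then every universal $\Lr$-formula that is satisfiable in $l$ is satisfiable in $k$. By compactness there is an $\aleph_1$-saturated
\[
 (K,v,t,k')\equiv(\ls{k},v_t,t,k)\qquad\text{with}\qquad l\ec k'.
\]
As $l\ec k'$, the field $k'$ embeds over $l$ into the coefficient field $l'$ of a sufficiently saturated elementary extension of $(\ls{l},v_t,t,l)$. Thus $\ls{l}\subseteq\ls{k'}\subseteq\ls{l'}$, and Proposition \ref{prop:compare}$(c)$ gives $\ls{l}\ec\ls{k'}$.

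A $\forall\exists$-$\Lr(t)$-sentence true in $\ls{k}$ holds in $K$. It therefore holds in $\ls{k'}$ by Proposition \ref{prop:compare}$(b)$, and so in $\ls{l}$. By Lemma \ref{lem:ring} this suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elim}]
By Lemma \ref{lem:ring} we may assume that $\psi$ is an $\Lr(t)$-formula. Add to $T$ constants $\underline c$ for $n$ elements of the coefficient field. Let $\Delta$ consist of the existential $\Lr(\underline c)$-sentences, relativized to the coefficient field.

Consider models $(K,v,t,k,\underline a)$ and $(L,v,t,l,\underline b)$ with $\Th_\exists(k,\underline a)\subseteq\Th_\exists(l,\underline b)$. Passing to elementary extensions, we may assume that both are $\aleph_1$-saturated, and that the second is $|k|^+$-saturated. Then $k$ embeds into $l$ with $\underline a\mapsto\underline b$, and
\[
 K\models\psi(\underline a)\ \Longrightarrow\ \ls{k}\models\psi(\underline a)\ \Longrightarrow\ \ls{l}\models\psi(\underline b)\ \Longrightarrow\ L\models\psi(\underline b),
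\]
where the outer implications are Proposition \ref{prop:compare}$(b)$ and $(a)$. So Lemma \ref{lem:search} computes an existential $\Lr$-formula $\psi^\flat$ such that, in every model, $\psi(\underline c)$ holds if and only if the coefficient field satisfies $\psi^\flat(\underline c)$. This applies in particular to the models $(\ls{k},v_t,t,k,\underline a)$.
\end{proof}

The last ingredient is unconditional; for finite $k$ it is \cite[Proposition 6.22]{AF}. For $0\neq u\in t\ps{k}$, the substitution $t\mapsto u$ is a $k$-embedding $\sigma_u$ of the valued field $\ls{k}$ into itself, which multiplies values by $v_t(u)$. It is an automorphism if $v_t(u)=1$.

\begin{lemma}\label{lem:subst}
For an existential $\Lv$-formula $\psi(x)$, let $\psi^+(x)$ be the existential $\Lv(t)$-formula
\[
 \psi(x)\wedge\psi(x+t)\wedge\exists y\,(yt=1\wedge\psi(y)).
\]
Then $\forall x\,\psi$ holds in $\ls{k}$ if and only if $\psi^+(a)$ holds for every $a\in k$.
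\end{lemma}

\begin{proof}
Every element of $\ls{k}$ has one of the forms $a$, $a+u=\sigma_u(a+t)$ and $u^{-1}=\sigma_u(t^{-1})$, with $a\in k$ and $0\neq u\in t\ps{k}$. The embeddings $\sigma_u$ preserve $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Laurent}]
$(a)$ Monotonicity is Proposition \ref{prop:mono}. For decidability, let $T_0$ be $T$ together with axioms for characteristic zero and for $vK\equiv\mathbb Z$. By the Ax--Kochen/Ershov theorem \cite[Theorem 5.1]{vdD}, henselian valued fields of residue characteristic zero are elementarily equivalent if their residue fields and their value groups are. So $(K,v)\equiv(\ls{k},v_t)$ for every $(K,v,t,k)\models T_0$. By the automorphisms $\sigma_u$, an $\Lv$-formula true of $t$ in $\ls{k}$ is true of all uniformizers of $\ls{k}$, and hence of all uniformizers of $K$. Thus $(K,v,t)\equiv(\ls{k},v_t,t)$.

By Proposition \ref{prop:mono}, we can now apply Lemma \ref{lem:search} to $T_0$ and any $\forall\exists$-$\Lv(t)$-sentence, with $\Delta$ the $\forall\exists$-sentences about the coefficient field. This gives a translation.

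$(b)$ Monotonicity is again Proposition \ref{prop:mono}. For residue variables $\underline\xi$ and existential $\psi(\underline\xi)$, translate $\forall\underline\xi\,\psi$ into $\forall\underline x\,\chi^\flat(\underline x)$, where $\chi(\underline x)=\psi(\res(x_1),\dots,\res(x_n))$. This is correct by Theorem \ref{thm:elim}.

$(c)$ Translate $\forall x\,\psi$ into $\forall x\,(\psi^+)^\flat(x)$, by Lemma \ref{lem:subst} and Theorem \ref{thm:elim}.

$(d)$ For an existential $\Lv$-formula $\psi(x)$, translate $\psi(t)$ into
\[
 \forall x\,\big(\psi(x)\ \vee\ v(x)\leq0\ \vee\ \exists z\,(0<v(z)<v(x))\big).
\]
This says that $\psi$ holds for every uniformizer, which is equivalent to $\psi(t)$ by the automorphisms $\sigma_u$.

$(e)$ For $|k|=q$, translate $\forall x\,\psi$ into $[\psi^+]_q$, by Lemma \ref{lem:subst}.

$(f)$ Here $K=\ls{k}$ satisfies $[K:K^p]=p$ and $t\notin K^p$, so Lemma \ref{lem:coding} gives both translations.
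\end{proof}

\begin{remark}\label{rem:finite}
The restriction to one cardinality in $(e)$ is necessary. For $k=\mathbb F_p$ and $l=\mathbb F_{p^2}$, the inclusion $\ls{k}\subseteq\ls{l}$ gives $\Th_\exists(\ls{k},v_t,t)\subseteq\Th_\exists(\ls{l},v_t,t)$. However, $\forall x\,(\res(x)^p=\res(x))$ holds in $\ls{k}$ and fails in $\ls{l}$. In fact, for finite $k$ and $l$ the conclusion $\Th_{\forall_1\exists}(\ls{k},v_t)\subseteq\Th_{\forall_1\exists}(\ls{l},v_t)$ forces $k\cong l$, as in the proof of Theorem \ref{thm:ff}$(b)$. The decidability assertion of \cite[Theorem 1.4$(e)$]{AF} is not affected.
\end{remark}

\end{document}
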